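\documentclass{aastex63}
\usepackage{amsmath,slashed}
\begin{document}
\title{A collider constraint on Eddington-inspired Born-Infeld gravity from high-mass photon pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eddington-inspired Born-Infeld gravity departs from general relativity only inside matter, through a single
coupling $\kappa_g$. This coupling enters Poisson's equation, and has been bounded with stars, including the donors
of cataclysmic variable binaries. The strongest existing bound comes from electron-positron scattering.
Here we show that, for minimally coupled Standard Model matter, $\kappa_g$ fixes the tree-level cross sections for
photon pair production at the Large Hadron Collider. They coincide with those of a signal that has already been
sought, for both signs, as a test of extra dimensions. The published CMS limits then give
$-1.3\times10^{-18}<\kappa_g<2.4\times10^{-18}~{\rm m^5\,kg^{-1}\,s^{-2}}$, each end at $95\%$ confidence level.
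This is 23 orders of magnitude tighter than the constraint from cataclysmic variables, and more than a
thousand times tighter than the best earlier constraint that we know of.
\end{abstract}

\section{Introduction}
\label{sec:intro}

General relativity (GR) predicts singularities, both in cosmology and in gravitational collapse, and it is natural
to ask whether a classical change of the action can remove them. Eddington-inspired Born-Infeld (EiBI) gravity,
proposed by \cite{BF} after work by \cite{DG} and \cite{Vollick}, is a much studied candidate
(see \citealt{Review} for a review). With $\hbar=c=1$, signature $(-,+,+,+)$ and no cosmological constant,
its action is
\begin{equation}
S=\frac{1}{\kappa_g}\int d^4x\left[\sqrt{-\det\left(g_{\mu\nu}+\epsilon R_{(\mu\nu)}(\Gamma)\right)}-\sqrt{-g}\right]
+S_m[g,\Psi]~,\qquad \kappa_g=8\pi G\epsilon~.
\label{eq:action}
\end{equation}
The symmetric connection $\Gamma$ is varied independently of the metric, and the matter fields $\Psi$ couple
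minimally to $g_{\mu\nu}$. For slowly moving matter of density $\rho$, the gravitational potential obeys
\begin{equation}
\nabla^2\phi=4\pi G\rho+\frac{\kappa_g}{4}\nabla^2\rho~.
\label{eq:poisson}
\end{equation}
A positive $\kappa_g$ acts as a repulsion, which can halt the collapse of dust \citep{Pani}.

Eq.~(\ref{eq:poisson}) has been tested with the Sun \citep{Casanellas} and with white dwarfs \citep{WD}, whose tidal
response has also been studied recently \citep{Pradhan}. \cite{CV} used the Roche lobe filling donors of 13
cataclysmic variable (CV) binaries. With $R$ the donor radius, they found
\begin{equation}
-0.315\le\bar\kappa_g\le0.597~,\qquad \bar\kappa_g\equiv\frac{\kappa_g}{GR^2}~,
\label{eq:cv}
\end{equation}
at $5\sigma$. For their smallest donor this means $|\kappa_g|\lesssim3\times10^5$ in SI units
(${\rm m^5\,kg^{-1}\,s^{-2}}$). Denser systems do better. Neutron stars give about $10^{-2}$ \citep{Avelino1},
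and atomic nuclei about $10^{-3}$ \citep{Avelino2}.

The best existing limits come from particle collisions. \cite{Latorre} pointed out that theories of this type
generate contact interactions between elementary particles. From Bhabha scattering at LEP they obtained
$\Lambda_Q\equiv|\kappa_g|^{-1/4}\gtrsim0.6$~TeV, which is $|\kappa_g|\lesssim3\times10^{-15}$ in SI units.
\cite{Delhom} extended the idea to other spins and to Compton scattering, and \cite{LbL} used light-by-light
scattering in heavy ion collisions. Both found weaker limits. (Some much smaller SI figures have been quoted for
these two works. The appendix explains why they should not be used.) \cite{LbL} also guessed that the absence of
anomalies at the Large Hadron Collider (LHC) should require $\Lambda_Q\gtrsim1$--$10$~TeV, a range of four orders of
magnitude in $\kappa_g$, while \cite{Latorre} expected no gain from fermion pair production there.
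We know of no bound on $\kappa_g$ derived from proton-proton data.

In this paper we derive one. We show that the EiBI prediction for $pp\to\gamma\gamma$ is the same as the signal of
virtual graviton exchange in the model of large extra dimensions \citep{ADD}, we fix the sign and
normalisation of the correspondence, and we apply the limits of \cite{CMSgg}. Several ingredients are known.
The two-metric form of the action is standard \citep{Delsate,Review}. The relation of EiBI gravity to
deformations quadratic in the stress tensor is discussed by \cite{Morone}. The cross sections for graviton exchange are
due to \cite{GRW}, and LHC photon pairs were used by \cite{EllisGe} to bound a Born-Infeld extension of the gauge sector.
What we add is the precise identification and the resulting constraint. We perform no new fit to data.

Section~\ref{sec:proc} derives the cross sections from Eq.~(\ref{eq:action}), and section~\ref{sec:meth} relates
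them to the experimental search. The constraint and its domain of validity are in section~\ref{sec:main},
and section~\ref{sec:sum} compares it with earlier results.

\section{Analytical Procedure}
\label{sec:proc}

We first rewrite the theory as GR with an additional matter interaction. For a Lorentzian symmetric tensor
$A_{\mu\nu}$, the expression $\frac12\sqrt{-q}\,(q^{\mu\nu}A_{\mu\nu}-2)$ is stationary with respect to the metric
$q_{\mu\nu}$ when $A_{\mu\nu}=\frac12q_{\mu\nu}(q^{\alpha\beta}A_{\alpha\beta}-2)$. The trace of this condition
gives $q^{\alpha\beta}A_{\alpha\beta}=4$. Hence $q_{\mu\nu}=A_{\mu\nu}$, and the stationary value is
$\sqrt{-\det A}$. Eq.~(\ref{eq:action}) is therefore equivalent to
\begin{equation}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-q}\,q^{\mu\nu}R_{(\mu\nu)}(\Gamma)
+\frac{1}{\kappa_g}\int d^4x\left[\frac12\sqrt{-q}\left(q^{\mu\nu}g_{\mu\nu}-2\right)-\sqrt{-g}\right]+S_m[g,\Psi]~.
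\end{equation}
Only the first term contains $\Gamma$. So $\Gamma$ is the Levi-Civita connection of $q_{\mu\nu}$, and this term becomes
the Einstein-Hilbert action $S_{\rm EH}[q]$. Now put $g_{\mu\nu}=q_{\mu\nu}+h_{\mu\nu}$, raise indices with $q^{\mu\nu}$,
and write $h=h^\mu{}_\mu$. Since
$\sqrt{-g}=\sqrt{-q}\,[1+\frac12h+\frac18h^2-\frac14h_{\mu\nu}h^{\mu\nu}+O(h^3)]$, we get
\begin{equation}
S=S_{\rm EH}[q]+S_m[q,\Psi]+\int d^4x\sqrt{-q}\left[\frac{1}{4\kappa_g}\left(h_{\mu\nu}h^{\mu\nu}-\frac12h^2\right)
+\frac12h_{\mu\nu}T^{\mu\nu}+O\!\left(\frac{h^3}{\kappa_g}\right)+O(h^2\Psi^2)\right]~,
\label{eq:expanded}
\end{equation}
where $T^{\mu\nu}$ is the symmetric stress tensor of $S_m[q,\Psi]$. For fermions, we take the tetrad of $g$ to be
$(1+q^{-1}h)^{1/2}$ applied to that of $q$. The field $h_{\mu\nu}$ has no kinetic term. Eliminating it at lowest
order gives, with $T=T^\mu{}_\mu$,
\begin{equation}
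h_{\mu\nu}=-\kappa_g\left(T_{\mu\nu}-\frac12q_{\mu\nu}T\right)~,\qquad
{\cal L}_{\rm int}=-\frac{\kappa_g}{4}\left(T_{\mu\nu}T^{\mu\nu}-\frac12T^2\right)~.
\label{eq:Lint}
\end{equation}
The term quadratic in $h_{\mu\nu}$ cancels half of the linear one. Inserting $h_{\mu\nu}$ into the matter action alone
would overestimate the coupling by a factor of two.

Eq.~(\ref{eq:Lint}) can be checked in two ways. For dust it gives $h_{00}=-\kappa_g\rho/2$. Writing
$g_{00}=-(1+2\phi)$ and $q_{00}=-(1+2\phi_N)$, with $\nabla^2\phi_N=4\pi G\rho$, we find $\phi=\phi_N+\kappa_g\rho/4$.
This is Eq.~(\ref{eq:poisson}), so our $\kappa_g$ has the sign and normalisation used in stellar work. Alternatively,
expanding Eq.~(\ref{eq:action}) in the curvature gives the Lagrangian
\begin{equation}
\frac{1}{16\pi G}\left[R+\frac{\epsilon}{4}R^2-\frac{\epsilon}{2}R_{(\mu\nu)}R^{(\mu\nu)}+\dots\right]~.
\end{equation}
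Using the lowest order equation $R_{(\mu\nu)}=8\pi G(T_{\mu\nu}-\frac12g_{\mu\nu}T)$ in the terms of order $\epsilon$
reproduces ${\cal L}_{\rm int}$.

The terms dropped from Eq.~(\ref{eq:expanded}) do not contribute to two-body scattering at tree level. To see this,
take $S_m$ to be the Standard Model (SM) action with zero vacuum energy, and set $q_{\mu\nu}=\eta_{\mu\nu}$.
This omits ordinary graviton exchange, which is smaller than the effect of Eq.~(\ref{eq:Lint}) by a factor of order
$1/(|\epsilon|s)$ at centre of mass energy $\sqrt s$. That factor is below $10^{-26}$ for the couplings excluded here.
The matter vacuum solves the matter equations, and has zero action, in every metric. Each vertex coupling
$h_{\mu\nu}$ to matter thus contains at least two matter fluctuations. There is then no tadpole and no mixing, and all
vertices have at least three legs. A tree made of such vertices with four external legs has at most one internal line.
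If that line is $h_{\mu\nu}$, both vertices come from $\frac12h_{\mu\nu}T^{\mu\nu}$. The complete tree amplitude is therefore
the SM amplitude plus one insertion of ${\cal L}_{\rm int}$, with no higher powers of $\kappa_g$. In particular, it is
consistent to keep the $\kappa_g^2$ terms of the cross section.

We now compute $f(p_1)\bar f(p_2)\to\gamma(k_1)\gamma(k_2)$ for a massless fermion of charge $eQ_f$, with
$t=(p_1-k_1)^2$ and $u=(p_1-k_2)^2$. Since ${\cal L}_{\rm int}$ does not depend on the signature, we switch to the
usual particle physics choice $(+,-,-,-)$. Let $w_1$ and $w_2$ be the complex conjugated circular polarisation vectors
of the photons. We take them to be purely spatial in the centre of mass frame, so that $w_i\cdot k_j=0$. The Maxwell and
Dirac stress tensors give
\begin{align}
\langle\gamma\gamma|T^{\mu\nu}|0\rangle&=\frac s2\left[w_1^\mu w_2^\nu+w_2^\mu w_1^\nu
-(w_1\cdot w_2)\,\eta_\perp^{\mu\nu}\right]~,\qquad
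\eta_\perp^{\mu\nu}=\eta^{\mu\nu}-\frac2s\left(k_1^\mu k_2^\nu+k_2^\mu k_1^\nu\right)~,
\label{eq:Tgamma}\\
\langle0|T^{\mu\nu}|f\bar f\rangle&=\frac14\left[J^\mu(p_1-p_2)^\nu+J^\nu(p_1-p_2)^\mu\right]~,\qquad
J^\mu=\bar v(p_2)\gamma^\mu u(p_1)~.
\label{eq:Tf}
\end{align}
Both are traceless, so the $T^2$ term plays no role. For equal photon helicities, $w_2=w_1^*$, and
Eq.~(\ref{eq:Tgamma}) vanishes by completeness of the polarisations. The massless QED amplitude vanishes in this case too.
For opposite helicities, $w_1=w_2=w$ with $w\cdot w=0$, and Eq.~(\ref{eq:Tgamma}) equals $s\,w^\mu w^\nu$.
Either factor of $T_{\mu\nu}$ can create the photons, and $w\cdot p_2=-w\cdot p_1$, so
\begin{equation}
{\cal M}_{\rm EiBI}=-\frac{\kappa_g}{2}\langle\gamma\gamma|T_{\mu\nu}|0\rangle\langle0|T^{\mu\nu}|f\bar f\rangle
=-\frac{\kappa_gs}{2}\,(w\cdot p_1)(w\cdot J)~.
\label{eq:Mc}
\end{equation}
Using $\slashed w\slashed a\slashed w=2(w\cdot a)\slashed w$ and $t+u=-s$, the two QED diagrams give
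\begin{equation}
{\cal M}_{\rm QED}=-e^2Q_f^2\,\bar v(p_2)\left[\frac{\slashed w(\slashed p_1-\slashed k_1)\slashed w}{t}
+\frac{\slashed w(\slashed p_1-\slashed k_2)\slashed w}{u}\right]u(p_1)
=\frac{2e^2Q_f^2\,s}{tu}\,(w\cdot p_1)(w\cdot J)~.
\label{eq:Mq}
\end{equation}
The two amplitudes share the same spinor factor, so their relative sign is unambiguous. We have
$|w\cdot p_1|^2=tu/(2s)$. Of the four non-vanishing helicity configurations, two have $|w\cdot J|^2=2u^2/s$ and two have
$|w\cdot J|^2=2t^2/s$. We average over spins and over $N_c$ colours, and multiply by $1/(32\pi s^2)$, which includes the
factor $1/2$ for identical photons. With $\alpha=e^2/4\pi$ and $-s<t<0$, the result is
\begin{equation}
\frac{d\sigma}{dt}(f\bar f\to\gamma\gamma)=\frac{\pi}{N_cs^2}\,\frac{t^2+u^2}{tu}
\left(\alpha Q_f^2-\frac{\kappa_g\,tu}{16\pi}\right)^2~.
\label{eq:ff}
\end{equation}
Since $tu>0$, the interference is constructive for $\kappa_g<0$ and destructive for $\kappa_g>0$.

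Two gluons also annihilate into photons through ${\cal L}_{\rm int}$, and here there is no SM tree amplitude.
For opposite helicities their stress tensor is $s\,\delta^{ab}w'^\mu w'^\nu$, where $a,b$ are colours and $w'$ is the
gluon polarisation. Thus ${\cal M}=-\frac12\kappa_g\delta^{ab}s^2(w\cdot w')^2$. The values $|w\cdot w'|=-u/s$ and
$-t/s$ each occur twice, so $\sum|{\cal M}|^2=4\kappa_g^2(t^4+u^4)$. Averaging over the 256 initial states gives
\begin{equation}
\frac{d\sigma}{dt}(gg\to\gamma\gamma)=\frac{\kappa_g^2\,(t^4+u^4)}{2048\,\pi s^2}~.
\label{eq:gg}
\end{equation}

\section{Methodology}
\label{sec:meth}

Our data are those of \cite{CMSgg}, who studied photon pairs of invariant mass above $500$~GeV in
$138~{\rm fb}^{-1}$ of proton-proton collisions at $13$~TeV. They compared the mass spectrum with a SM calculation at
next-to-next-to-leading order, and found no significant excess. One of the signals they tested is virtual graviton
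exchange, which they parametrise as
\begin{equation}
\sigma=\sigma_{\rm SM}+\eta_G\,\sigma_{\rm int}+\eta_G^2\,\sigma_{\rm ADD}~,\qquad \eta_G=\frac{\cal F}{M_S^4}~.
\end{equation}
Here ${\cal F}=1$ in the convention of \cite{GRW} (GRW), ${\cal F}=\pm2/\pi$ in that of \cite{Hewett}, and positive
${\cal F}$ denotes positive (constructive) interference. The signal was generated at leading order with
\textsc{Pythia}~8, which implements the GRW cross sections \citep{Ask}, and its mass spectrum was truncated at $M_S$.
Their Table~1 gives the following observed limits at $95\%$ confidence level, obtained by a Bayesian method:
\begin{equation}
M_S>9.3~{\rm TeV}\quad({\cal F}=1)~,\qquad\qquad M_S>7.1~{\rm TeV}\quad({\cal F}=-2/\pi)~.
\label{eq:cms}
\end{equation}

In these conventions nothing remains of the extra dimensions except one local operator. Apart from a trace term, it is
$\frac12c_{\cal T}T_{\mu\nu}T^{\mu\nu}$, where $|c_{\cal T}|$ equals $4\pi/M_S^4$ in the GRW convention and $8/M_S^4$ in
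the Hewett convention \citep{GRW,GPS,Franceschini}. In both cases $|c_{\cal T}|=4\pi|\eta_G|$. The trace term differs
from ours, but we have seen that it does not contribute. Comparison with Eq.~(\ref{eq:Lint}) gives
$|\kappa_g|=8\pi|\eta_G|$. Conventions for the sign of $c_{\cal T}$ vary between authors, so we fix the sign from the
interference itself, using Eq.~(\ref{eq:ff}). This gives
\begin{equation}
\kappa_g=-8\pi\eta_G~,\qquad\text{or equivalently}\qquad G\epsilon=-\frac{\cal F}{M_S^4}~.
\label{eq:map}
\end{equation}
With this identification the two theories have the same parton cross sections for every flavour, energy and angle.
Parton distributions, showering and the detector response therefore act on them in the same way. Adopting the same
truncation, we can carry over the limits in Eq.~(\ref{eq:cms}), including their systematic uncertainties,
without a new simulation.

The normalisation in Eq.~(\ref{eq:map}) can be tested against LEP results for $e^+e^-\to\gamma\gamma$. These are
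reported both in terms of the Hewett scale and in terms of cutoffs $\Lambda_\pm$, defined by multiplying the QED cross
section by $1\pm s^2\sin^2\theta/(2\Lambda_\pm^4)$. Since $tu=s^2\sin^2\theta/4$, the linear term of Eq.~(\ref{eq:ff})
gives $|\kappa_g|=16\pi\alpha/\Lambda_\pm^4$. Eq.~(\ref{eq:map}) then predicts a Hewett scale
$(\pi\alpha)^{-1/4}\Lambda_\pm=2.57\,\Lambda_\pm$. The limits $\Lambda_+>431$~GeV and $\Lambda_->339$~GeV of \cite{LEP}
become $1.11$~TeV and $0.87$~TeV, in agreement with the two Hewett limits reported there.

\section{Constraining the EiBI parameter}
\label{sec:main}

Inserting Eq.~(\ref{eq:cms}) in Eq.~(\ref{eq:map}), we find
\begin{equation}
-\frac{8\pi}{(9.3~{\rm TeV})^4}<\kappa_g<\frac{16}{(7.1~{\rm TeV})^4}~,\qquad\text{that is,}\qquad
-3.36\times10^{-3}<\kappa_g\,{\rm TeV}^4<6.30\times10^{-3}~.
\label{eq:nat}
\end{equation}
To restore SI units, we note that $\kappa_g\rho/c^2$ is dimensionless, so that $1~{\rm TeV}^{-4}$ corresponds to
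\begin{equation}
\frac{\hbar^3c^7}{(1~{\rm TeV})^4}=\frac{2.553\times10^{-43}}{(1.6022\times10^{-7})^4}~{\rm m^5\,kg^{-1}\,s^{-2}}
=3.87\times10^{-16}~{\rm m^5\,kg^{-1}\,s^{-2}}~.
\label{eq:units}
\end{equation}
Our main result is thus
\begin{equation}
\boxed{\,-1.3\times10^{-18}<\kappa_g<2.4\times10^{-18}~~{\rm m^5\,kg^{-1}\,s^{-2}}\,}
\label{eq:main}
\end{equation}
where each end is a one-sided limit at $95\%$ confidence level. Equivalently, $\Lambda_Q>4.15$~TeV for negative $\kappa_g$ and
$\Lambda_Q>3.55$~TeV for positive $\kappa_g$, and the Born-Infeld length $\sqrt{|\epsilon|}$ is below $28~\mu$m and
$38~\mu$m respectively. The bound on $|\kappa_g|$ does not depend on the sign assignment in Eq.~(\ref{eq:map}).

The smallest donor radius listed by \cite{CV} is $0.127R_\odot$, for which
$GR^2=5.2\times10^5~{\rm m^5\,kg^{-1}\,s^{-2}}$. For all 13 of their systems, Eq.~(\ref{eq:cv}) is therefore replaced by
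\begin{equation}
-2.5\times10^{-24}<\bar\kappa_g<4.7\times10^{-24}~.
\label{eq:bar}
\end{equation}
The mild preference for positive values in their fit, $0.005\le\bar\kappa_g\le0.352$ at $1\sigma$, cannot then be an
effect of the action in Eq.~(\ref{eq:action}).

One end of Eq.~(\ref{eq:main}) can be tightened with jets. From dijet angular distributions, \cite{CMSjj} exclude
virtual graviton exchange up to $13.4$~TeV in the GRW convention, at $95\%$ confidence level. Trace terms again vanish for
massless partons, so this corresponds to $|\kappa_g|=8\pi/(13.4~{\rm TeV})^4$ for the sign that was simulated.
To identify that sign, consider two quarks of the same flavour and helicity, with momenta $p_1,p_2\to p_3,p_4$ and colours
$i,j\to k,l$. Let $J$ and $J'$ be the currents for $1\to3$ and $2\to4$, and put $P=p_1+p_3$ and $P'=p_2+p_4$.
Up to a common phase, $J\cdot J'=2s$ and $(J\cdot P')(J'\cdot P)=-4su$, while $P\cdot P'=s-u$. The product of the two
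stress tensors, obtained by crossing Eq.~(\ref{eq:Tf}), is then $\frac18[2s(s-u)-4su]=\frac14s(s-3u)$. Adding the exchange
term and the gluon diagrams, with strong coupling $g_s$ and colour generators $\tau^a$,
\begin{equation}
{\cal M}=2g_s^2\left(\frac st\,\tau^a_{ki}\tau^a_{lj}+\frac su\,\tau^a_{li}\tau^a_{kj}\right)
-\frac{\kappa_gs}{8}\left[(s-3u)\,\delta_{ki}\delta_{lj}+(s-3t)\,\delta_{li}\delta_{kj}\right]~.
\end{equation}
Since ${\rm tr}\,\tau^a=0$, only direct and exchange terms interfere with each other, and there is no interference for
unequal flavours or helicities. With ${\rm tr}\,\tau^a\tau^a=4$, the spin and colour averaged interference is
$\frac19g_s^2\kappa_gs^2(6+s^2/tu)$. Quark-quark scattering, which dominates at the highest dijet masses, is thus enhanced
by the interference when $\kappa_g>0$. CMS describe their signal as an enhancement. Provided that it is this constructive
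case, the upper end of Eq.~(\ref{eq:main}) improves to
\begin{equation}
\kappa_g<3.0\times10^{-19}~{\rm m^5\,kg^{-1}\,s^{-2}}~.
\label{eq:jets}
\end{equation}
We have not verified the sign against their generator settings. Eq.~(\ref{eq:jets}) is therefore conditional, and our main
result does not use it.

Two questions about the scope of Eq.~(\ref{eq:main}) remain. The first is whether a tree-level calculation is appropriate.
The largest partial wave is the $J=2$ annihilation amplitude, to which all SM species contribute. For ordinary
$s$-channel graviton exchange, \cite{Han} found $|a_2|=283\,Gs/120$. The contact term has the same tensor structure, with
$8\pi G/s$ replaced in magnitude by $|\kappa_g|/2$. Neglecting crossed terms, which are not enhanced by the number of species,
\begin{equation}
|a_2|\simeq\frac{283\,|\kappa_g|s^2}{1920\,\pi}~.
\end{equation}
This reaches $1/2$ at $\sqrt s\simeq1.8\,\Lambda_Q$, which is $7.5$~TeV at the lower end of Eq.~(\ref{eq:main}) and
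$6.4$~TeV at the upper end. These energies are somewhat below the CMS truncation. However, they are about half of the total
collision energy or more, where quark-antiquark and gluon-gluon luminosities are very small. We have not computed the fraction $r$
of the signal lying above them. As a rough estimate, removing it would weaken a limit dominated by the $\kappa_g^2$ term by
a factor $(1-r)^{-1/2}$, which is only about 3 even for $r=0.9$.

Larger couplings do not escape by lowering the scale of strong coupling, because the deviation becomes large before that
scale is reached. At $\sqrt s=1.5\,\Lambda_Q$ we have $|a_2|\simeq0.24$. Yet at right angles Eq.~(\ref{eq:ff}) exceeds the
SM value by at least $[1.5^4/(64\pi\alpha Q_f^2)-1]^2\gtrsim39$, for every quark and for both signs. For all values of
$\Lambda_Q$ allowed by LEP, this energy is above the threshold of the CMS search.

The second question, raised by \cite{LbL}, is that the EiBI interaction is degenerate with higher dimensional operators
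of the matter sector, which might cancel it. At dimension eight, each helicity configuration found above admits only one
contact amplitude. Additional operators of this dimension can thus only replace $-\kappa_g/2$ by $-\kappa_g/2+c_a$, for each
parton species and chirality $a$, or feed other helicities, which adds to the rate. By crossing, $c_as^2$ is their
contribution to the forward amplitude for $a\gamma\to a\gamma$. If they arise at tree level from a causal and unitary matter
sector, dispersion relations require $c_a\ge0$ (\citealt{Adams}; see \citealt{Gu} for annihilation into photons).
For $\kappa_g<0$, they then increase Eqs.~(\ref{eq:ff}) and (\ref{eq:gg}) at every $s$ and $t$, and cannot hide the signal.
For $\kappa_g>0$ a cancellation is possible, but it must be arranged for the gluon and for each light quark.
Like the earlier scattering bounds, ours assumes that it does not occur.

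\section{Summary}
\label{sec:sum}

The term that EiBI gravity adds to Poisson's equation is the static limit of a universal interaction between stress
tensors, whose effects grow rapidly with energy. We have shown that its tree-level prediction for photon pair production is
that of virtual graviton exchange, with $G\epsilon=-{\cal F}/M_S^4$. The CMS search for that signal then gives
$-1.3\times10^{-18}<\kappa_g<2.4\times10^{-18}~{\rm m^5\,kg^{-1}\,s^{-2}}$.

This is $10^{23}$ times tighter than the CV interval of \cite{CV}, although the two are quoted at different confidence
levels. It is more than $10^{15}$ times tighter than the neutron star bound of \cite{Avelino1}. Compared with the Bhabha bound of
\cite{Latorre}, the strongest earlier result, the gain is a factor of about $1200$ for positive $\kappa_g$ and $2300$ for
negative $\kappa_g$. With Eq.~(\ref{eq:jets}), the first factor would become $10^4$.

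Little room is left for stellar effects. At a density of $10^{18}~{\rm kg\,m^{-3}}$, typical of a neutron star core,
$|\kappa_g|\rho/c^2<3\times10^{-17}$. The pressureless stars of \cite{Pani} have constant $\phi$, so Eq.~(\ref{eq:poisson})
fixes their radius to be $\pi\sqrt{\epsilon/2}$, which must now be less than $0.1$~mm. The avoidance of singularities is not
ruled out, but it can only set in at densities of order $c^2/|\kappa_g|>3\times10^{34}~{\rm kg\,m^{-3}}$.

Our essential assumption is that Eq.~(\ref{eq:action}) describes how gravity couples to the SM fields up to a few TeV.
If Eq.~(\ref{eq:poisson}) is instead postulated only for macroscopic fluids, no scattering bound applies, and stellar tests
keep their independent value. Within Eq.~(\ref{eq:action}), the natural next step is a fit of the dijet data for both signs of
$\kappa_g$, with the signal cut off at $1.8\,\Lambda_Q$.

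\appendix

Table~\ref{tab:bounds} collects the bounds discussed above in common units. For \cite{Latorre}, comparing their Eq.~(4) with our
Eq.~(\ref{eq:Lint}) shows that their $|\beta|/\Lambda_Q^4$ is our $|\kappa_g|$, and we use the limit in their Eq.~(11).
We have not recomputed the amplitudes in the earlier works.

Two figures in the literature may appear stronger than Eq.~(\ref{eq:main}). The arXiv text of \cite{LbL} converts a scale
of $120$~GeV into $4\times10^{-24}~{\rm m^5\,kg^{-1}\,s^{-2}}$, using $|\kappa|=2c^7\hbar^3/(120~{\rm GeV})^4$.
By Eq.~(\ref{eq:units}), this expression equals $3.7\times10^{-12}$ in the same units. The discrepancy is
$({\rm TeV/GeV})^4=10^{12}$. Similarly, one version of the abstract of \cite{Delhom} quotes $10^{-26}$, while another quotes
$3.5\times10^{-14}$. Only the latter corresponds to a scale of a few hundred GeV, which is the order that \cite{LbL} attribute
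to that work. We use the values consistent with the energy scales.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Bounds on the EiBI parameter. The CV entry is evaluated at $R=0.127R_\odot$. Confidence levels differ between rows.
\label{tab:bounds}}
\begin{tabular}{llc}
\hline\hline
Probe & Reference & Largest allowed $|\kappa_g|$ (${\rm m^5\,kg^{-1}\,s^{-2}}$)\\
\hline
Sun & \cite{Casanellas} & $5\times10^{5}$\\
CV donors & \cite{CV} & $3\times10^{5}$\\
Neutron stars & \cite{Avelino1} & $\sim10^{-2}$\\
Atomic nuclei & \cite{Avelino2} & $\sim10^{-3}$\\
Light-by-light scattering & \cite{LbL} & $3.7\times10^{-12}$\\
Compton scattering & \cite{Delhom} & $3.5\times10^{-14}$\\
Bhabha scattering & \cite{Latorre} & $3\times10^{-15}$\\
\hline
LHC photon pairs, $\kappa_g>0$ & this work & $2.4\times10^{-18}$\\
LHC photon pairs, $\kappa_g<0$ & this work & $1.3\times10^{-18}$\\
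\hline
\end{tabular}
\end{table}

\end{document}
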